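# A short proof of two-point concentration for the isolation number of a random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ploscaru recently proved that the isolation number of $G(n,p)$ is concentrated on two values, located at the expectation threshold, when $p$ is bounded away from $1$ and $np^2/\log^3 n\to\infty$. We give a short elementary proof of the full theorem. After conditioning on one isolating set, we compare the probability that a second set isolates with the unconditional probability, term by term. Neither probability has to be evaluated. A separate section gives short proofs of the other three theorems in the introduction of Ploscaru's paper.

## 1. Introduction

For a set $S$ of vertices of a graph $G$, let $U_S$ be the set of vertices outside $S$ with no neighbour in $S$. The set $S$ is *dominating* if $U_S$ is empty, and *isolating* if $U_S$ is independent. The minimum sizes of such sets are the domination number $\gamma(G)$ and the isolation number $\iota(G)$ of Caro and Hansberg [CH]. Both properties pass to supersets of $S$.

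Two-point concentration of $\gamma(G(n,p))$ was proved by Weber for $p=1/2$ (see [BWZ]) and by Wieland and Godbole [WG] for constant or slowly vanishing $p$. Glebov, Liebenau and Szabó [GLS] extended it to $p\gg n^{-1/2}\log^2n$, and Bohman, Warnke and Zhu [BWZ] to $p\ge n^{-2/3}\log^3n$.

For isolation, the best known result is the following theorem of Ploscaru. Throughout,
$$q=-\log(1-p),\qquad L=\log(np),$$
$M_k$ is the expected number of isolating $k$-sets in $G(n,p)$, and "whp" means with probability tending to $1$. Call an integer $k=k(n)$ *critical* if $qk=L-2\log L+O(1)$.

**Theorem 1** ([P, Theorem 1.2]). *Fix $\eta>0$. Suppose that $0<p\le1-\eta$ and $np^2/\log^3n\to\infty$. If $k$ is critical, then*
$$\mathbb P\big(\iota(G(n,p))\le k\big)\longrightarrow\begin{cases}0&\text{if }M_k\to0,\\ 1&\text{if }M_k\to\infty.\end{cases}$$
*Moreover, the least integer $r\ge0$ with $M_r\ge1/\log n$ is critical, and $\iota(G(n,p))\in\{r,r+1\}$ whp.*

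To my knowledge, the only previous proof is that of [P, Section 4]. It establishes growth, derivative and tail estimates for the series $\Phi_q(x)=\sum_t x^te^{-q\binom t2}/t!$, and approximates the probability of isolation by means of $\Phi_q$. It then bounds the joint probability for two sets by a triple series. That series is estimated in three ways, and the results are summed over five ranges of overlaps.

**What is new.** We also use the second moment method, but we need no estimates for $\Phi_q$, no Poisson approximation and no triple series. Two observations replace them. Condition on $S$ being isolating, and let $W=U_T\setminus(S\cup U_S)$ be the set of new vertices missed by a second set $T$.

1. The set $W$ is a binomial random set, with no more trials and no larger density than an unconditioned $U_T$. A termwise comparison of two finite sums therefore handles every $T$ that is not very close to $S$.
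2. We may count only isolating sets $T$ for which $U_T$ is not too small. For $T$ close to $S$, each vertex of $W$ then forces at least $1/q$ new non-edges, and so costs a factor $1/e$.

Section 2 is the complete proof. It uses only the inequalities of Markov and Chebyshev and elementary estimates. Section 3, which is not needed for Theorem 1, reproves Theorems 1.1, 1.3 and 1.4 of [P].

**Credit.** Formula (3), the general shape of the two pair bounds, and the outline of Step 4 follow [P]. Conditioning on $U_S$ also appears in [P, Appendix A.6], but there it is applied to disjoint sets, and overlapping sets are still handled through the series. Restricting a second moment to typical objects is a standard device. So is checking a range of overlaps at its endpoints, which is done in [GLS] and [P, Appendix A.6], for example.

## 2. Proof of Theorem 1

We take $n$ large throughout. Implied constants may depend on $\eta$ and on the $O(1)$ in the definition of "critical". All estimates are uniform in the vertex sets and summation indices.

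The hypotheses give $q=\Theta(p)=O(1)$ and $L=\Theta(\log n)$. Put
$$a=(1-p)^k=e^{-qk}.$$
Then $k$ is critical if and only if $qna=\Theta(L^2)$. In that case
$$k\sim L/q,\qquad \log(n/k)\sim L,\qquad na=\Theta(kL),\qquad ka\to0,\qquad k^2/n\to0, \tag{1}$$
where the last two quantities are $O(L^3/(np^2))$. We will twice use the fact that $X\sim\mathrm{Bin}(N,b)$ satisfies
$$\mathbb E\,e^{-X}=\big(1-(1-e^{-1})b\big)^N\le e^{-Nb/2}. \tag{2}$$

Let $k$ be critical. We have $\iota\le k$ exactly when an isolating $k$-set exists, so the case $M_k\to0$ is Markov's inequality. Steps 1–3 treat the case $M_k\to\infty$.

### Step 1. Almost all of the expectation comes from good sets

Fix a $k$-set $S$. We have $|U_S|\sim\mathrm{Bin}(n-k,a)$, and $U_S$ is determined by the pairs meeting $S$. Hence the probability that $S$ is isolating and $|U_S|=t$ is
$$w_t=(1-a)^{n-k}\binom{n-k}{t}\Big(\frac a{1-a}\Big)^te^{-q\binom t2}. \tag{3}$$
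Write $\rho=\sum_tw_t$, so that $M_k=\binom nk\rho$.

Let $h=\lceil(\log L)/(2q)\rceil$. Then $e^{qh}=\Theta(\sqrt L)$ and $h=o(k)$. Call a $k$-set $S$ *good* if it is isolating and
$$2h\le|U_S|\le k.$$
Consider the ratio
$$\frac{w_{t+1}}{w_t}=\frac{(n-k-t)\,a\,e^{-qt}}{(t+1)(1-a)}.$$
For $t<2h$ it is $\Omega(nae^{-2qh}/h)=\Omega(L/\log L)$, which tends to infinity. For $t\ge k$ it is $O(na^2/k)=O(La)=o(1)$. Summing geometric series gives $\sum_{t<2h}w_t=o(w_{2h})$ and $\sum_{t>k}w_t=o(w_k)$. Therefore
$$\mathbb P(S\text{ is good})\sim\rho.$$

### Step 2. Two good sets

**Lemma.** *Let $S,T$ be $k$-sets, and put $\ell=|S\cap T|$ and $j=k-\ell$. Then $\mathbb P(T\text{ is good}\mid S\text{ is good})$ is at most*

* **(a)** $(1+o(1))\,\rho\,\exp\big(2na^2(e^{q\ell}-1)\big)$, *for every $\ell$;*
* **(b)** $n^{-3j}$, *if $j\le h$.*

*Proof.* The event that $S$ is good is a disjoint union of events of the form "$U_S=U$ and $U$ is independent", with $|U|\le k$. It suffices to prove both bounds conditionally on one such event. Put
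$$R=[n]\setminus(S\cup T\cup U),\qquad N=|R|,\qquad W=U_T\cap R,$$
and note that $n-3k\le N\le n-k$.

All that the conditioning says about pairs meeting $R$ is that each vertex of $R$ has a neighbour in $S$. So the vertices of $R$ lie in $W$ independently, each with probability
$$b=\frac{\mathbb P(\text{no neighbour in }T,\text{ some neighbour in }S\setminus T)}{\mathbb P(\text{some neighbour in }S)}=\frac{a(1-e^{-qj})}{1-a}\le a.$$
Call a pair of vertices *fresh* if it meets $R$ and avoids $S\cup T$. Neither the conditioning nor $U_T$ involves a fresh pair. Thus, even given $U_T$, the fresh pairs are edges independently with probability $p$.

(a) If $T$ is good, then $W$ is independent. All pairs inside $W$ are fresh, so the probability that $W$ is independent equals
$$(1-b)^N\sum_t\binom Nt\Big(\frac b{1-b}\Big)^te^{-q\binom t2}\ \le\ \rho\,\frac{(1-b)^N}{(1-a)^{n-k}}. \tag{4}$$
The inequality is a termwise comparison with (3), using $N\le n-k$ and $b\le a$. Since $e^{-qj}=ae^{q\ell}$,
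$$\frac{1-b}{1-a}=1+\frac{a^2(e^{q\ell}-1)}{(1-a)^2}\le\exp\big(2a^2(e^{q\ell}-1)\big).$$
Hence the right side of (4) is at most $\rho\,(1-a)^{-2k}\exp\big(2na^2(e^{q\ell}-1)\big)$. This proves (a), because $ka\to0$.

(b) Expose $U_T$. For $T$ to be good, the set $U_T\setminus S$ must have at least $2h-j\ge h$ vertices. This set contains $W$, so at least $|W|(h-1)/2\ge|W|/q$ of its pairs meet $W$. These pairs are fresh, and all must be non-edges. By (2), the probability that $T$ is good is therefore at most
$$\mathbb E\,(1-p)^{|W|/q}=\mathbb E\,e^{-|W|}\le e^{-Nb/2}. \tag{5}$$
Finally, $1-e^{-x}\ge x/(1+x)$ for $x\ge 0$, so
$$Nb\ge\frac{Na\,qj}{1+qh}=\Omega\Big(\frac{jL^2}{\log L}\Big).$$
This is at least $6j\log n$, which proves (b). ∎

### Step 3. The second moment

Let $Z$ count the good sets. By Step 1, $\mathbb EZ\sim M_k$. By symmetry, for any fixed $k$-set $S$,
$$\frac{\mathbb EZ^2}{\mathbb EZ}=\sum_T\mathbb P(T\text{ is good}\mid S\text{ is good}).$$

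At most $n^{2j}$ sets $T$ have $|T\setminus S|=j$. By (b), the sets with $j\le h$ contribute at most $\sum_{j\ge0}n^{-j}\le2$. By (a), the sets disjoint from $S$ contribute at most $(1+o(1))M_k$.

For $\ell\ge1$, the proportion of $k$-sets meeting $S$ in exactly $\ell$ vertices is at most $\binom k\ell(k/n)^\ell\le(ek^2/(n\ell))^\ell$. By (a), the remaining sets therefore contribute at most
$$(1+o(1))M_k\sum_{\ell=1}^{k-h}e^{\ell\varphi(\ell)},\qquad\text{where}\quad\varphi(x)=\log\frac{ek^2}{nx}+2na^2\,\frac{e^{qx}-1}{x}.$$
The function $\varphi$ is convex for $x>0$, because $(e^{qx}-1)/x$ is a power series with positive coefficients. So its maximum on $[1,k-h]$ is attained at an endpoint. By (1), and since $qna^2=O(L^4/(np))=o(1)$,
$$\varphi(1)=\log(ek^2/n)+O(qna^2)\to-\infty,$$
$$\varphi(k-h)=\log(k/n)+O\big(1+nae^{-qh}/k\big)=-(1+o(1))L+O(\sqrt L)\to-\infty.$$
The sum over $\ell$ is thus $o(1)$, by comparison with a geometric series.

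Altogether, $\mathbb EZ^2/\mathbb EZ\le2+(1+o(1))M_k$. If $M_k\to\infty$, then $\mathbb EZ^2\le(1+o(1))(\mathbb EZ)^2$, and Chebyshev's inequality gives $Z>0$ whp. This proves the first assertion of Theorem 1.

### Step 4. Locating $r$

Supersets of isolating sets are isolating, so $\rho$ is nondecreasing in $k$. Hence
$$M_{k+1}\ge\frac{n-k}{k+1}M_k\qquad(0\le k<n). \tag{6}$$

For critical $k$, (1) gives $\log\binom nk\sim L^2/q$, and crude bounds on $\rho$ will suffice. Every integer $t\ge0$ satisfies $q\binom t2\ge t-1-2/q$: either the right side is negative, or $q(t-1)/2\ge1$. With (2), this gives
$$e^{-2na}\le w_0\le\rho\le e^{1+2/q}\,\mathbb E\,e^{-|U_S|}\le e^{1+2/q-(n-k)a/2}.$$

Let $k_-$ be the largest $k$ with $qna\ge4L^2$, and let $k_+$ be the smallest $k$ with $qna\le L^2/4$. Both are critical, since $q=O(1)$. The bounds above yield
$$\log M_{k_-}\le-(1-o(1))L^2/q,\qquad\log M_{k_+}\ge(1/2-o(1))L^2/q.$$
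Thus $M_{k_-}<1/\log n\le M_{k_+}$. By (6), $M_k$ is nondecreasing for $k\le n/2$. So $k_-<r\le k_+$, and $r-1$, $r$, $r+1$ are all critical.

Finally, $M_{r-1}<1/\log n\to0$, while (6) and $r^2=o(n)$ give
$$M_{r+1}\ge\frac{n-r}{(r+1)\log n}\to\infty.$$
By the first assertion, $r\le\iota(G(n,p))\le r+1$ whp. This completes the proof of Theorem 1. ∎

## 3. The companion theorems

### 3.1 The gap between domination and isolation

**Theorem 2.** *Let $p$ be as in Theorem 1, let $G\sim G(n,p)$, and put $\Delta=2(\log L)^2/(qL^2)$. Then whp $0\le\gamma(G)-\iota(G)=O_\eta(1+\Delta)$. If $\Delta\to0$, then whp $\gamma(G)-\iota(G)\le1$. If $\Delta\to\infty$, then whp $\gamma(G)-\iota(G)\sim\Delta$.*

When $\log(1/p)=o(\log n)$, we have $\Delta\sim2(\log\log n/\log n)^2/q$. That special case is [P, Theorem 1.3]. As in [P], we compare the two expectations.

*Proof.* Theorem 1 also holds for $\gamma$, with $D_k=\binom nkw_0$ in place of $M_k$. To see this, let "good" mean "dominating", put $\rho=w_0$, and omit Step 1. In the Lemma, $U=\emptyset$, and a good $T$ forces $W=\emptyset$. This has probability $(1-b)^N$, which is at most the right sides of both (4) and (5). The rest of the proof is unchanged.

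Let $s$ be least with $D_s\ge1/\log n$. Then $k_-<r\le s\le k_+$, and whp $\gamma-\iota$ differs from $s-r$ by at most $1$. We claim that, uniformly for $k_-\le k\le k_+$,
$$\log\frac{D_{k+1}}{D_k}\sim npa=\Theta(L^2),\qquad\log\frac{M_k}{D_k}\sim\Delta L^2. \tag{7}$$
The first estimate follows from
$$\frac{D_{k+1}}{D_k}=\frac{n-k}{(k+1)(1-a)}\Big(1+\frac{pa}{1-a}\Big)^{n-k-1}.$$
For the second, define $\lambda$ by $e^\lambda=q(n-k)a/(1-a)$, so that $\lambda\sim2\log L$. Using (3) and completing the square,
$$\frac{M_k}{D_k}=\sum_t\frac{w_t}{w_0}\le\sum_t\frac{q^{-t}}{t!}e^{\lambda t-q\binom t2}\le\exp\Big(\frac1q+\frac{(\lambda+q/2)^2}{2q}\Big).$$
For $t=\lfloor\lambda/q\rfloor$, the single term $w_t/w_0$ is at least
$$\big(e^\lambda/(qt)\big)^te^{-qt^2/2}\ge e^{t(\lambda/2-\log\lambda)}.$$
Hence $\log(M_k/D_k)\sim\lambda^2/(2q)\sim\Delta L^2$, which proves (7).

By definition, $D_{s-1}<M_r$ and $M_{r-1}<D_s$. So (7) gives
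$$\log\frac{D_{s-1}}{D_r}\le(1+o(1))\Delta L^2,\qquad\log\frac{D_s}{D_{r-1}}\ge(1-o(1))\Delta L^2. \tag{8}$$
The first inequality and (7) imply $s-r=O_\eta(1+\Delta)$.

If $\Delta\to0$, then (7) gives $\log D_{r+1}\ge\log M_r+\Omega(L^2)\to\infty$. Thus whp $r\le\iota\le\gamma\le r+1$.

If $\Delta\to\infty$, then $p\sim q\to0$ and $q(s-r+1)=O(q\Delta)=o(1)$. So $a$ varies only by a factor $1+o(1)$ over $r-1\le k\le s$. In this range
$$\log D_k=\big(L^2-qna+o(L^2)\big)/q$$
crosses the value $-\log\log n$, which forces $npa\sim qna\sim L^2$ throughout the range. Now (7) and (8) give $s-r\sim\Delta$. ∎

### 3.2 Forests

From now on, $F$ is a fixed graph with $f\ge1$ vertices. A set $S$ is *$F$-isolating* if $G[U_S]$ contains no copy of $F$, and $\iota(G,F)$ is the least size of such a set. We use Chernoff's bound [AS, Appendix A]: a binomial variable $X$ satisfies $\mathbb P(X\le\mathbb EX/2)\le e^{-\mathbb EX/8}$.

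The next statement contains [P, Theorem 1.1]. Its proof is the union bound of [P, Appendix A.1], with Chernoff's bound in place of Janson's inequality.

**Theorem 3.** *Let $F$ be a forest and $G\sim G(n,p)$, where $0<p<1$ and $np\to\infty$. Then whp*
$$\frac{L-2\log L-4}{q}<\iota(G,F)\le\gamma(G)\le\frac{L+\log L+1}{q}+2.$$

*Proof.* A fixed set $S$ of size $\lceil(L+\log L)/q\rceil$ has $\mathbb E|U_S|\le1/(pL)$. So whp $|U_S|\le1/p\le1+1/q$. Since $S\cup U_S$ is dominating, the upper bound follows.

Now fix $S$ of size $k=\lfloor(L-2\log L-4)/q\rfloor$, and note that $k\le L/p=o(n)$. Then $\mathbb E|U_S|\ge32L^2/p$. So $t=|U_S|$ is at least $16L^2/p$, except with probability at most $e^{-4L^2/p}$.

Given such a set $U_S$, the number of edges inside it is binomial with mean $p\binom t2\ge4L^2t$. It therefore exceeds $ft$, except with probability at most $e^{-L^2t/2}\le e^{-4L^2/p}$. A graph with $t$ vertices and more than $ft$ edges has a subgraph of minimum degree at least $f$, into which $F$ embeds greedily.

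Thus $S$ is $F$-isolating with probability at most $2e^{-4L^2/p}$. A union bound over the $\binom nk\le(np)^k\big(1+\frac1{np}\big)^n\le e^{2L^2/p}$ choices of $S$ finishes the proof. ∎

### 3.3 Regular graphs

Every graph of minimum degree at least $d\ge2$ satisfies
$$\iota(G,F)\le\gamma(G)\le\frac{1+\log(d+1)}{d+1}|V(G)|;$$
see [AS, Theorem 1.2.2]. Ploscaru [P, Theorem 1.4] showed that the ratio $\iota(G,F)/|V(G)|$ can be as large as $(\log d-O_F(\log\log d))/d$. Using a sandwich theorem of Gao, Isaev and McKay, he obtained $(1-o(1))(\log d)/d$ for $d$-regular graphs.

The following statement implies both results and needs no sandwich theorem. Random subsets of a group were used for the corresponding covering problem by Bollobás, Janson and Riordan [BJR, Theorem 4.1].

**Theorem 4.** *For all large $d$, there is a $d$-regular graph $G$ with*
$$\frac{\iota(G,F)}{|V(G)|}\ge\frac{\log d-O_F(\log\log d)}{d}.$$

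*Proof.* Implied constants may depend on $F$. Put $\Lambda=\log d$, choose $n=2^m\in[d\Lambda,2d\Lambda)$, and set
$$p=\frac d{n-1}=\Theta(1/\Lambda),\qquad k=\Big\lfloor\frac{\Lambda-(f^2+8)\log\Lambda}{q}\Big\rfloor=\Theta(\Lambda^2).$$
Since $nq=d(1+O(1/\Lambda))$, we have $k/n=(\Lambda-O(\log\Lambda))/d$.

Let $A$ contain each nonzero vector of $\mathbb F_2^m$ independently with probability $p$. Define $G$ by joining $u,v\in\mathbb F_2^m$ when $u+v\in A$. This graph is $|A|$-regular. As $d$ is the most likely value of $|A|$, we have $\mathbb P(|A|=d)\ge1/n$. Since $n^{k+1}=e^{O(\Lambda^3)}$, it suffices to show that each $k$-set $S$ is $F$-isolating with probability at most $e^{-\Omega(\Lambda^4)}$.

By translation, assume that $0\notin S$. Let $H$ be a maximal subspace containing no sum of two distinct elements of $S\cup\{0\}$. By maximality, every other coset of $H$ contains such a sum, so $|H|\ge n/k^2$.

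The vectors $v+x$, for $v\in H$ and $x\in S$, are distinct and lie outside $H$. Hence $U=U_S\cap H$ is independent of $A\cap H$, and $|U|$ is binomial with mean $|H|e^{-qk}=\Omega(\Lambda^{f^2+5})$. By Chernoff's bound, $|U|\ge\Lambda^{f^2+4}$ except with probability at most $e^{-\Omega(\Lambda^4)}$. Condition on such a set $U$.

Choose $\lfloor|U|/f^3\rfloor$ subsets of $U$, each of size $f$, whose sets of nonzero pairwise sums are disjoint. This can be done greedily, one vertex at a time: after $i$ subsets are complete, fewer than $f(1+if^2)\le f^3(i+1)\le|U|$ vertices are forbidden at each choice.

All these sums lie in $H$. So the chosen subsets are cliques independently, each with probability at least $p^{f^2}$. If $S$ is $F$-isolating, then none of them is a clique. This has probability at most
$$\exp\big(-p^{f^2}\lfloor|U|/f^3\rfloor\big)\le e^{-\Omega(\Lambda^4)},$$
as required. ∎
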